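\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\T}{\mathsf T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the basis selection theorem for universal sampling discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Ran, and Temlyakov proved that an $N$-dimensional space with a
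Nikol'skii inequality has an orthonormal basis whose $v$-term
combinations admit equal-weight $L_2$ discretization with
$O(v\log(eN/v))$ points, for all $v$ at once. We give a short
self-contained proof with the same dependence on all parameters.
The points come from the second derivative test for an explicit
function on a box, and the basis comes from one Gaussian integral.
No theorem of Kadison--Singer type and no concentration theorem is assumed.
\end{abstract}

\section{Introduction}\label{In}

This note concerns a theorem of Dai, Ran, and Temlyakov \cite{DRT} on
choosing a basis in which all sparse combinations can be discretized
with few samples. Our aim is to prove it from first principles.

We begin with the setting. Throughout, $(\Omega,\mu)$ is a probability
space, $\|\cdot\|_2$ is the norm of $L_2(\mu)$, and $X_N\subset L_2(\mu)$
is a real subspace of dimension $N\ge2$. As in \cite{DRT}, point values
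are determined by fixing everywhere defined measurable representatives
of one basis of $X_N$. Given a system $\cD_N=\{\varphi_j\}_{j=1}^N$, we
denote by $\Sigma_v(\cD_N)$ the set of linear combinations of at most
$v$ of its elements.

The statement to be proved is \cite[Theorem~1.1]{DRT}.

\begin{Theorem}\label{main}
There is an absolute constant $C$ with the following property.
Let $K\ge1$ and $0<\epsilon<1$, and suppose that
\begin{equation}\label{Nik}
 \sup_{\xi\in\Omega}|f(\xi)|\le\sqrt{KN}\,\|f\|_2,\qquad f\in X_N.
\end{equation}
Then $X_N$ has an orthonormal basis $\cD_N$ such that, for each integer
$1\le v\le N$, one can find $m\le CK\epsilon^{-2}v\log(eN/v)$ points
$\xi^1,\ldots,\xi^m\in\Omega$, possibly repeated, with
\begin{equation}\label{disc}
 (1-\epsilon)\|f\|_2^2\le\frac1m\sum_{j=1}^m|f(\xi^j)|^2
 \le(1+\epsilon)\|f\|_2^2,\qquad f\in\Sigma_v(\cD_N).
\end{equation}
\end{Theorem}

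For $v=N$ the basis plays no role, and the theorem discretizes the whole
space with equal weights and a number of points linear in $N$. Earlier
results of this kind, due to Limonova and Temlyakov \cite{LT} and Kosov
\cite{Ko}, rest on the solution of the Kadison--Singer problem by Marcus,
Spielman, and Srivastava \cite{MSS}; see also \cite[Remark~1.6]{DK}.
The proof of Theorem~\ref{main} in \cite{DRT} imports three results.
These are Bownik's selector theorem \cite{Bo}, which develops the
interlacing polynomial method of \cite{MSS}; a discretization theorem
with $O(KN\log N)$ points; and the concentration of Lipschitz functions
on the sphere. The last is applied to two different functions, according
as $m\le KN$ or $m>KN$.

The proof below needs none of the three. The selection of points is
proved directly in Lemma~\ref{round}, by showing that an explicit product
attains its maximum on the boundary of a box. A second moment computation
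supplies the initial sample, and the halving procedure is reduced to one
inequality that improves a constant. A Gaussian integral then treats all
sample sizes together. Apart from calculus, linear algebra, and basic
probability, we use only the volume bound for nets of a sphere. The price
is a large value of $C$, which we do not try to reduce.

Several ideas are borrowed. From \cite{DRT} we keep the plan of
controlling the norm and the trace of a sampling matrix and then rotating
at random, as well as the device of pairing vectors in order of length.
Repeated halving goes back to Lunin \cite{Lu} and to Nitzan, Olevskii,
and Ulanovskii \cite{NOU}. Quadratic form estimates are combined with nets
in a related way in \cite{KR}. Lemma~\ref{round} belongs to the potential
function approach to the Kadison--Singer problem of Ezeunala and Jiang
\cite{EJ}, Kathuria \cite{Ka}, and Song and Yue \cite{SY}; see
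\cite[Appendix~C]{AS} for positive matrices of higher rank.

The work closest to Lemma~\ref{round} is the algorithm communicated by
Bansal \cite{Ba}. It already contains the auxiliary variables and slacks,
the rounding step, the use of the Cauchy--Schwarz inequality, and the
trace argument in a subspace of half the dimension. Our version differs
in two respects. First, it allows indefinite matrices, which lets us keep
exactly one point from each prescribed pair. Second, the walk along curved
paths with the singular weight $(1-x^2)^{2/3}$ is replaced by a maximum
principle with a polynomial weight, tested along straight lines. We obtain
a worse constant and no algorithm.

The weighted form \cite[Corollary~1.2]{DRT} follows in the usual way.
Fix an orthonormal basis $\phi_1,\ldots,\phi_N$ of $X_N$, put
$\Phi:=(\phi_1,\ldots,\phi_N)^\T$, and let
$\lambda_N:=(\sum_j\phi_j^2)^{-1}$ be the Christoffel function.

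\begin{Corollary}\label{weighted}
For an arbitrary $X_N$, without assumption \eqref{Nik}, the conclusion of
Theorem~\ref{main} holds with $K=1$ if the average in \eqref{disc} is
replaced by $\frac Nm\sum_{j=1}^m\lambda_N(\xi^j)|f(\xi^j)|^2$.
\end{Corollary}

Section~\ref{SS} contains the selection argument. Theorem~\ref{main} and
Corollary~\ref{weighted} are deduced from it in Section~\ref{UD}, where we
also observe that the basis need not depend on $\epsilon$.

\section{Selection of signs}\label{SS}

In this section we balance a family of symmetric matrices by signs.
All matrices are real. We use $|\cdot|$ for the Euclidean norm and
$\|\cdot\|$ for the operator norm. The relations $A\preceq B$ and
$A\prec B$ mean that $B-A$ is positive semidefinite and positive
definite, respectively.

We shall use the following inequality for symmetric matrices:
\begin{equation}\label{diag}
 \tr(PAGA)\le\tr(PB)\tr(GB)
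 \qquad\text{if } P,G\succeq0 \text{ and } -B\preceq A\preceq B.
\end{equation}
By linearity it suffices to take $P=pp^\T$ and $G=zz^\T$. The claim is
then $(p^\T Az)^2\le(p^\T Bp)(z^\T Bz)$, which is the discriminant
condition for the nonnegative quadratic
\[
 (tp+z)^\T(B+A)(tp+z)+(tp-z)^\T(B-A)(tp-z)
 =2\bigl(t^2p^\T Bp+2t\,p^\T Az+z^\T Bz\bigr).
\]

In the next lemma, $x_i$ is a fractional sign, and $y_i$ is a reserve that
will pay for rounding it.

\begin{Lemma}\label{round}
Let $T$ and $A_i,B_i$, $1\le i\le n$, be symmetric matrices of one size
with $-B_i\preceq A_i\preceq B_i$, and let $c:=1/3600$. Put
\[
 Z(x,y):=T-\sum_{i=1}^n(x_iA_i+y_iB_i),\qquad
 s_i(x,y):=c(18+x_i^2)y_i-\tr\bigl(B_iZ(x,y)^{-1}\bigr).
\]
Call a point $(x,y)$ of the box $[-1,1]^n\times[0,1]^n$ admissible if
$Z(x,y)\succ0$ and $s_i(x,y)>0$ for all $i$. If an admissible point exists,
then $\sum_{i=1}^n\sigma_iA_i\prec T$ for some signs $\sigma_i\in\{-1,1\}$.
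\end{Lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Note that
$B_i\succeq0$, so all $y_i$ are positive at an admissible point.

It is enough to find an admissible point on the boundary of the box.
Indeed, such a point has $|x_j|=1$ or $y_j=1$ for some $j$. A sign
$\sigma_j$ nearest to $x_j$ then satisfies $|\sigma_j-x_j|\le y_j$, whence
$\sigma_jA_j\preceq x_jA_j+y_jB_j$. Delete the index $j$ and replace $T$ by
$T-\sigma_jA_j$. This can only increase $Z$, and hence can only increase
the remaining $s_i$. The induction hypothesis therefore applies.

We show that the product $s_1\cdots s_n$ has a maximum on the admissible
set, and that the maximum point lies on the boundary of the box.

\medskip
\noindent{\bf Step 1. The maximum is attained.}
At every admissible point $\tr(B_iZ^{-1})<1$, and so $B_i\preceq Z$.
This persists at a limit point $(x,y)$ of a maximizing sequence.
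If $Z(x,y)z=0$, then $z^\T B_iz=0$, and hence $z^\T A_iz=0$, for all $i$.
Thus $z^\T Zz$ vanishes on the whole box, and the existence of an
admissible point forces $z=0$. Consequently $Z(x,y)\succ0$. By continuity
the numbers $s_i(x,y)$ are nonnegative, and their product is the supremum,
which is positive. So $(x,y)$ is an admissible maximum point.

\medskip
\noindent{\bf Step 2. Derivatives at an interior maximum.}
Suppose that $(x,y)$ is interior to the box. With all quantities evaluated
at this point, set
\[
 G:=Z^{-1},\qquad P:=\sum_i\frac{GB_iG}{s_i}\succeq0,\qquad
 w_i:=18+x_i^2,\qquad \omega_i:=\frac{cy_i}{s_i}>0.
\]
Given $(h,k)\in\RR^{2n}$, replace $x_i$ by $x_i+\tau h_i$ and $y_i$ by
$y_i(1+\tau k_i)$. Then $Z$ becomes $Z-\tau D$, where
$D:=\sum_i(h_iA_i+k_iy_iB_i)$. Since
$(Z-\tau D)^{-1}=G+\tau GDG+\tau^2GDGDG+O(\tau^3)$, the value $s_i$ becomes
$s_i+\tau\alpha_i+\tau^2\beta_i+O(\tau^3)$ with
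\begin{align*}
 \alpha_i&=cy_i(w_ik_i+2x_ih_i)-\tr(B_iGDG),\\
 \beta_i&=cy_i(h_i^2+2x_ih_ik_i)-\tr(B_iGDGDG).
\end{align*}
The first derivative test gives $\sum_i\alpha_i/s_i=0$. Taking $h=0$ and
letting $k$ be a coordinate vector, we get
\begin{equation}\label{first}
 \tr(PB_i)=cw_i/s_i,\qquad 1\le i\le n.
\end{equation}

The linear equations $\alpha_1=\cdots=\alpha_n=0$ define a subspace
$V\subset\RR^{2n}$ of dimension at least $n$. On $V$ we bound from below
the positive semidefinite quadratic form
\[
 q(h,k):=\tr(PDGD)=\sum_i\frac{\tr(B_iGDGDG)}{s_i}
\]
in two ways. The second derivative test gives $\sum_i\beta_i/s_i\le0$ on
$V$, that is,
\begin{equation}\label{second}
 q(h,k)\ge\sum_i\omega_i(h_i^2+2x_ih_ik_i).
\end{equation}
Next, the Cauchy--Schwarz inequality for the matrices $G^{1/2}B_i^{1/2}$
and $G^{1/2}DGB_i^{1/2}$ reads
\[
 \bigl(\tr(B_iGDG)\bigr)^2\le\tr(B_iG)\,\tr(B_iGDGDG).
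\]
Since $\alpha_i=0$ on $V$ and $\tr(B_iG)<cw_iy_i$, it yields
\begin{equation}\label{CS}
 q(h,k)\ge\sum_i\omega_i\frac{(w_ik_i+2x_ih_i)^2}{w_i}
 \ge\sum_i\omega_i(w_ik_i^2+4x_ih_ik_i).
\end{equation}
Add \eqref{second} and \eqref{CS}, and use
\[
 h_i^2+6x_ih_ik_i+w_ik_i^2
 =\tfrac12h_i^2+\tfrac12(h_i+6x_ik_i)^2+(18-17x_i^2)k_i^2
 \ge\tfrac12(h_i^2+k_i^2).
\]
The result is
\begin{equation}\label{lower}
 q(h,k)\ge\frac14\sum_i\omega_i(h_i^2+k_i^2),\qquad (h,k)\in V.
\end{equation}

\medskip
\noindent{\bf Step 3. The trace of $q$.}
Give $\RR^{2n}$ the Euclidean structure with squared norm
$\sum_i\omega_i(h_i^2+k_i^2)$. Since $q\ge0$ and $\dim V\ge n$, the trace
of $q$ is at least $n/4$ by \eqref{lower}. On the other hand, the two
coordinate vectors with index $i$ have squared norm $\omega_i$ and
correspond to $D=A_i$ and $D=y_iB_i$. By \eqref{diag} and \eqref{first},
the value of $q$ at either of them is at most
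\[
 \tr(PB_i)\tr(GB_i)\le\frac{cw_i}{s_i}\cdot cw_iy_i
 \le19^2c\,\omega_i<\frac{\omega_i}8.
\]
Hence the trace of $q$ is less than $2n/8=n/4$. This contradiction shows
that $(x,y)$ lies on the boundary of the box.
\end{proof}

A choice of the starting point gives the estimate that we need.

\begin{Lemma}\label{signs}
Let $A_i,B_i$, $1\le i\le n$, be symmetric matrices with
$-B_i\preceq A_i\preceq B_i$. Suppose that $\tr B_i\le\rho$ for all $i$ and
$\|\sum_iB_i\|\le b$, where $0<\rho\le b$. Then there are signs $\sigma_i$
with $\|\sum_i\sigma_iA_i\|\le402\sqrt{\rho b}$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{round} to the block matrices $\diag(A_i,-A_i)$ and
$\diag(B_i,B_i)$, with $T=402\sqrt{\rho b}\,I$. The point with $x_i=0$ and
$y_i=\sqrt{\rho/b}$ is admissible, because there
$Z\succeq401\sqrt{\rho b}\,I$ and
\[
 s_i\ge\frac{y_i}{200}-\frac{2\rho}{401\sqrt{\rho b}}
 =\Bigl(\frac1{200}-\frac2{401}\Bigr)y_i>0.\qedhere
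\]
\end{proof}

\section{Universal discretization in a rotated basis}\label{UD}

We now turn to Theorem~\ref{main} and Corollary~\ref{weighted}.
Until the proof of the corollary, assume \eqref{Nik} and put $R:=KN$.
Orthonormality, and \eqref{Nik} applied to $f=\Phi(\xi)^\T\Phi$, show that
\[
 \int_\Omega\Phi\Phi^\T\,d\mu=I_N,\qquad
 |\Phi(\xi)|^2\le R,\quad \xi\in\Omega.
\]
By the \emph{error matrix} of points $\xi^1,\ldots,\xi^m\in\Omega$ we mean
\[
 S:=\sum_{j=1}^m\Phi(\xi^j)\Phi(\xi^j)^\T-mI_N.
\]

\subsection{Preliminary lemmas}

The first lemma provides the sampling points. It takes the place of
\cite[Lemma~2.5]{DRT}.

\begin{Lemma}\label{points}
There is an absolute constant $L\ge1$ such that, for every $m\ge1$, the
error matrix of some $m$ points satisfies
\begin{equation}\label{error}
 \|S\|+|\tr S|\le Lr_m,\qquad r_m:=\sqrt{Rm}+R.
\end{equation}
\end{Lemma}

\begin{proof}
For the given $\Phi$, call $L\ge1$ \emph{valid} if \eqref{error} can be
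achieved for every $m$. For independent points with distribution $\mu$,
\[
 \EE\tr S^2=m\Bigl(\int_\Omega|\Phi|^4\,d\mu-N\Bigr)\le mRN.
\]
Since $\|S\|+|\tr S|\le2\sqrt{N\tr S^2}$, the number $2N$ is valid.

We claim that if $L$ is valid, then so is $L/\sqrt2+500\sqrt L$.
This number is less than $0.8L$ when $L\ge10^8$, so the claim implies
that $10^8$ is valid.

Fix $m$, and take $2m$ points whose error matrix $S'$ satisfies
$\|S'\|+|\tr S'|\le Lr_{2m}$. Number them so that the traces of the
matrices $U_j:=\Phi(\xi^j)\Phi(\xi^j)^\T$ are nondecreasing, and set
\[
 A_i:=U_{2i}-U_{2i-1},\qquad B_i:=U_{2i}+U_{2i-1},\qquad 1\le i\le m.
\]
Then $\tr B_i\le2R$ and $\|\sum_iB_i\|\le2m+Lr_{2m}\le3L(m+R)$.
Lemma~\ref{signs} gives signs for which $E:=\sum_i\sigma_iA_i$ has norm at
most $402\sqrt{6L}\,r_m$. By the ordering,
$|\tr E|\le\sum_i(\tr U_{2i}-\tr U_{2i-1})\le R$. Thus
$\|E\|+|\tr E|\le1000\sqrt L\,r_m$.

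Keep $\xi^{2i}$ if $\sigma_i=1$, and $\xi^{2i-1}$ otherwise. These $m$
points have error matrix $(S'+E)/2$. Since $r_{2m}\le\sqrt2\,r_m$, the
claim follows.
\end{proof}

The second lemma is a classical estimate for Gaussian quadratic forms
(compare \cite[Lemma~1]{LM}), transferred to the sphere by the standard
use of Jensen's inequality.

\begin{Lemma}\label{gauss}
If $\theta$ is uniformly distributed on the unit sphere
$\Sph^{N-1}\subset\RR^N$, and $H$ is a symmetric $N\times N$ matrix with
$\|H\|\le1/4$, then
\[
 \EE\exp(N\theta^\T H\theta)\le\exp(\tr H+2\tr H^2).
\]
\end{Lemma}

\begin{proof}
Write a standard Gaussian vector as $g=|g|\theta$, where $|g|$ is
independent of $\theta$ and $\EE|g|^2=N$. Jensen's inequality in the
variable $|g|^2$ gives
\[
 \EE\exp(N\theta^\T H\theta)\le\EE\exp(g^\T Hg)=\det(I_N-2H)^{-1/2}.
\]
Now apply $-\log(1-u)\le u+u^2$, $|u|\le1/2$, to the eigenvalues of $2H$.
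\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $1\le v\le N$, put
\[
 t_v:=v\log(eN/v),\qquad
 m_v:=\bigl\lceil(160L)^2K\epsilon^{-2}t_v\bigr\rceil,
\]
and note that $v\le t_v\le N$. Let $S_v$ be the error matrix of the $m_v$
points given by Lemma~\ref{points}. In the first two steps $v$ is fixed,
and we write $t,m,S$ for $t_v,m_v,S_v$.

\medskip
\noindent{\bf Step 1. The trace of $S^2$.}
Every eigenvalue $\alpha$ of $S$ is at least $-m$, so that
$|\alpha|\le\alpha+2m$. By \eqref{error},
\[
 \alpha^2\le L\sqrt{Rm}\,|\alpha|+LR|\alpha|
 \le\tfrac12\alpha^2+\tfrac12L^2Rm+LR(\alpha+2m).
\]
Also $\tr S\le Lr_m\le2LmN$, because $m\ge K$. Summation over the
eigenvalues gives
\begin{equation}\label{HS}
 \tr S^2\le(L^2+4L)RmN+2LR\tr S\le9L^2RmN.
\end{equation}

\medskip
\noindent{\bf Step 2. One random direction.}
Let $H:=\pm\kappa S$, where $\kappa:=\frac1{8L}\sqrt{t/(RmN)}$.
By \eqref{error} and \eqref{HS},
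\[
 \|H\|+|\tr H|\le\frac18\Bigl(\sqrt{\frac tN}+\sqrt{\frac{Kt}m}\,\Bigr)
 \le\frac14,\qquad 2\tr H^2\le\frac{9t}{32}.
\]
Since $t\ge1$, Lemma~\ref{gauss} shows that
$\EE\exp(\pm N\kappa\,\theta^\T S\theta)\le e^t$. Moreover,
$N\kappa\epsilon m/2=\frac{\epsilon}{16L}\sqrt{tm/K}\ge10t$.
Markov's inequality therefore yields
\begin{equation}\label{tail}
 \PP\bigl\{|\theta^\T S\theta|>\epsilon m/2\bigr\}\le2e^{-9t}.
\end{equation}

\medskip
\noindent{\bf Step 3. The rotation.}
By comparison of volumes, the unit sphere of $\RR^v$ has a $1/4$-net of at
most $9^v$ points. Take such a net in each $v$-dimensional coordinate
subspace of $\RR^N$, and let $\cN_v$ be their union. It has at most
$9^v\binom Nv\le e^{4t_v}$ elements.

Let $Q$ be a Haar distributed orthogonal matrix. For each unit vector $a$,
the vector $Qa$ is uniform on $\Sph^{N-1}$. By \eqref{tail}, the event
\begin{equation}\label{net}
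 |a^\T Q^\T S_vQa|\le\epsilon m_v/2
 \qquad\text{for all } 1\le v\le N \text{ and } a\in\cN_v
\end{equation}
fails with probability at most
$\sum_{v=1}^N2e^{-5t_v}\le\sum_{v\ge1}2e^{-5v}<1$.
Fix $Q$ satisfying \eqref{net}.

Let $M$ be a principal $v\times v$ submatrix of $Q^\T S_vQ$. Moving a unit
vector $a$ to a nearest point of the net changes $a^\T Ma$ by at most
$\|M\|/2$. Hence $\|M\|\le\epsilon m_v/2+\|M\|/2$, that is,
$\|M\|\le\epsilon m_v$.

The coordinates of $Q^\T\Phi$ form an orthonormal basis $\cD_N$ of $X_N$,
which does not depend on $v$. Each $f\in\Sigma_v(\cD_N)$ equals
$(Qa)^\T\Phi$, where $a$ has at most $v$ nonzero coordinates and
$|a|=\|f\|_2$. At the points that define $S_v$ we obtain
\[
 \Bigl|\sum_{j=1}^{m_v}|f(\xi^j)|^2-m_v\|f\|_2^2\Bigr|
 =|a^\T Q^\T S_vQa|\le\epsilon m_v\|f\|_2^2.
\]
This is \eqref{disc}, and the theorem holds with $C=(160L)^2+1$.\qed

\begin{Remark}
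The basis can also be made independent of $\epsilon$, with $4C$ in place
of $C$. The mean $I_N$ of $\Phi\Phi^\T$ lies in the convex hull of its
values. By Carath\'eodory's theorem it is a convex combination of at most
$N(N+1)/2+1\le N^2$ of them. Multiply the weights by $m$, and round each up
or down so that the sum remains $m$. This gives $m$ points with
$\|S\|\le KN^3$. If $\epsilon\le N^{-3}$ and
$m=\lceil K\epsilon^{-2}\rceil$, then $\|S\|\le\epsilon m$, and every basis
works. For larger $\epsilon$ it suffices to treat the values $2^{-j}$,
$1\le j\le3N$. Since $t_v\ge\log(eN)$, the probability that \eqref{net}
fails for at least one of these values is at most $6N^2(eN)^{-5}<1$.
\end{Remark}

\subsection{Proof of Corollary \ref{weighted}}

We use the same change of density as \cite{DRT}. Let $w:=|\Phi|^2/N$ and
$\Omega_+:=\{w>0\}$. Then $d\nu:=w\,d\mu$ is a probability measure on
$\Omega_+$. Since all elements of $X_N$ vanish outside $\Omega_+$, the map
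$f\mapsto f/\sqrt w$ is an isometry of $X_N$ into $L_2(\nu)$. Its range
satisfies \eqref{Nik} with $K=1$, because $|f|\le|\Phi|\,\|f\|_2$.
Apply Theorem~\ref{main} to this range, and pull the resulting basis back
to $X_N$. The corollary follows from the identity $1/w=N\lambda_N$ on
$\Omega_+$.\qed

\end{document}
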